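\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ww}{\mathcal W}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liel}{\mathfrak l}
\newcommand{\lieq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
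\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rtype}{strtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title[Direct images from closed orbits]{Direct images from closed orbits\\ and\\
arithmetic models of Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hayashi and Januszewski that direct images of
twisted $\D$-modules from closed $K$-orbits yield arithmetic models of cohomologically
induced modules. Over any base, such a direct image is the cokernel of one explicit map,
which makes its equivariance and its base change evident. Over $\CC$, the same cokernel is
resolved by a de Rham complex that computes cohomological induction. Thus the required case
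of the duality theorem is proved along the way.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

\subsection{Arithmetic background}

The archimedean components of cohomological cuspidal automorphic representations are
cohomologically induced modules. An integral structure on such a representation therefore
calls for a model of a cohomologically induced module over a small subring of $\CC$.
Rational models were studied by Harder, Harris and Januszewski \cite{HR,Har,J}, and it was
Harris who suggested obtaining them from $\D$-modules on flag varieties. Hayashi and
Januszewski \cite{HJ} realized this suggestion over $\ZZ[1/2]$-schemes, and Hayashi
\cite{H1} showed that the resulting modules of global sections are projective over Dedekind
domains. The purpose of this note is to give a direct proof of the main theorem of
\cite{HJ}.

\subsection{Geometric construction of cohomologically induced modules}

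Over $\CC$, the duality theorem of Hecht, Mili\v ci\'c, Schmid and Wolf \cite{HMSW} relates
direct images from $K$-orbits in the full flag variety to cohomological induction.
Mili\v ci\'c and Pand\v zi\'c \cite{MP} reproved it with equivariant derived categories, and
Kitchen \cite{Ki} extended their method to partial flag varieties. Oshima \cite{O1,O2} gave
versions for partial flag varieties and for more general homogeneous spaces.

The proof in \cite{HJ} has three stages. The first develops derived functors of twisted
$\D$-modules over schemes, with one base change theorem to make the direct image equivariant
and another to pass to $\CC$. The second constructs the orbits by classifying stable
parabolic subgroups in terms of root data. The third treats the complex case by reference to
\cite{Ki}.

We replace these stages by three observations about the immersion $i\colon Y\to X$ of the
orbit.
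\begin{enumerate}
\item[(a)] Since $\liek$ spans the tangent sheaf of $Y$, the direct image $i_+\Mm$ is the
quotient of the induced module $\Aa\otimes_{\OO_X}i_*(\det\Nn\otimes\Mm)$ by the difference
$\delta$ of its two $\liek$-actions. Here $\Nn$ is the normal bundle. This cokernel is
equivariant and commutes with base change, so neither base change theorem for $\D$-modules
is needed.
\item[(b)] A computation of tangent spaces shows that $Y$ is open in the $\theta$-fixed locus
of the flag scheme. So no classification of orbits is needed.
\item[(c)] Over $\CC$, the induced module in (a) is the top term of the de Rham complex of a
bundle of generalized Verma modules on $Y$, and $\delta$ has the same image as the last
differential. The comparison with cohomological induction then comes down to the Koszul
complex and the Poincar\'e lemma. So no duality theorem for $\D$-modules is quoted.
\end{enumerate}

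Each observation has precedents. The operator $\delta$ is familiar from the theory of weakly
equivariant modules \cite{BB,BL}, and presentations like (a) are used over $\CC$ for
tautological systems \cite{Ho,GRSSW,GS}. The argument in (b) is Richardson's \cite{Ri} in the
case of a field, and smoothness of fixed loci over $\ZZ[1/2]$ is also exploited in
\cite{HJ,H2}. In (c) we use de Rham complexes and an affine homogeneous space lying over $Y$,
which are classical tools for the duality theorem; see \cite{HMSW,MP,O1}. Our contribution is
to notice that the single presentation (a) serves both the arithmetic half and the complex
half of the theorem.

\subsection{Results and organization}

Consider a commutative square of $\ZZ[1/2]$-schemes
\[
\begin{CD}
\Spec\CC @>>> \Spec\RR\\
@V{s}VV @VVV\\
\tilde S @>>> S
\end{CD}
\]
in which $s$ is flat. Let $G$ be a reductive group scheme over $S$ with an involution
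$\theta$ that becomes a Cartan involution over $\RR$. Let $K\subset G^\theta$ be an open and
closed subgroup scheme such that $\pi_0(K)=K/K^0$ becomes finite \'etale over $\tilde S$.

Following \cite{HJ}, call a parabolic subgroup of $G$ \emph{stable} if \'etale locally it is
$P_G(\mu)$ for a cocharacter $\mu$ of $K$. Write $\rtype(G,K)$ for the \'etale quotient by $K$
of the sheaf of stable parabolic subgroups. Fix $x\in\rtype(G,K)(\tilde S)$. Let $Y$ be the
sheaf of stable parabolic subgroups of class $x$, let $p\colon X\to\tilde S$ be the scheme of
all parabolic subgroups of the type determined by $x$, and let $i\colon Y\to X$ be the
inclusion.

Choose a maximal torus $T\subset K_\RR$ and a $\theta$-stable parabolic subgroup
$Q'\subset G_\CC$ containing $T_\CC$ whose complex conjugate $Q=\bar Q'$ lies in $Y(\CC)$. Let
$u$ be the dimension of the unipotent radical of $Q'\cap K_\CC$. We write $\Ll_\bullet$ for
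cohomological induction as in \cite{KV}; its definition is recalled in \eqref{eq:L}.

\begin{theorem}[{Hayashi--Januszewski \cite[Corollary 5.2.25]{HJ}}]\label{thm:main}
The sheaf $Y$ is a closed subscheme of $X$, smooth over $\tilde S$. Let $\Aa$ be a
$G_{\tilde S}$-equivariant tdo on $X$, let $\Mm$ be a $K_{\tilde S}$-equivariant
quasi-coherent left $i^\cdot\Aa$-module, and let $M'$ be its geometric fiber at $Q$. Then for
every $j$, the sheaf $R^jp_*i_+\Mm$ is a $(\lieg,K)$-module over $\tilde S$, and there is an
isomorphism of $(\lieg_\CC,K_\CC)$-modules
\[
s^*R^jp_*i_+\Mm\;\cong\;\Ll_{u-j}(M').
\]
\end{theorem}

In \cite{HJ}, $\Mm$ is locally free of finite rank. We need neither this nor any Noetherian
hypothesis, and $K$ may be disconnected. Projectivity over Dedekind domains is recovered in
Corollary \ref{cor:projective}. We do not treat the other results of \cite{HJ}, namely
functoriality for general morphisms, the classification of orbits, and relative Lie algebra
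cohomology of the models.

Section \ref{sec:tdo} recalls the definitions. Sections \ref{sec:direct}, \ref{sec:orbit} and
\ref{sec:models} carry out (a), (b) and (c) respectively. The standard results that we quote
are stated in Appendix \ref{sec:appendix}. Only definitions are taken from \cite{HJ}.

\section*{Notation and Convention}

German letters denote Lie algebras, and $\det$ is the top exterior power. For a smooth scheme
$X$ over a base, the sheaves $\Theta_X$, $\Omega^\bullet_X$ and $\omega_X$ are taken relative
to the base. If a group $K$ acts on a quasi-coherent sheaf, we write $k\cdot m$ for the action
and $\xi\cdot m$ for its differential, where $\xi\in\liek$. On functions,
$(k\cdot f)(y)=f(k^{-1}y)$, and $f\mapsto\xi\cdot f$ is a vector field $v_\xi$. On
differential forms, and on the normal bundle of a $K$-stable smooth subscheme, $\xi$ acts by
the Lie derivative $L_{v_\xi}$.

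A $(\lieg,K)$-module over a scheme is a quasi-coherent sheaf with a $K$-action and a
$K$-equivariant $\lieg$-action which extends the differential of the $K$-action.

\section{Twisted $\D$-modules}\label{sec:tdo}

In this section we write out the objects in Theorem \ref{thm:main} in the form in which they
will be used. Let $p\colon X\to S$ be a smooth morphism of arbitrary schemes.

\subsection{Tdos and closed immersions}

A \emph{tdo} on $X$ is an exhaustively filtered sheaf $\Aa$ of $p^{-1}\OO_S$-algebras with
$\Gr\Aa=\Sym_{\OO_X}\Theta_X$, such that the symbol map $\sigma\colon F_1\Aa\to\Theta_X$ is
given by $\sigma(e)(f)=[e,f]$. Its base change along $S'\to S$ is given on affine open sets by
extension of scalars. Its pullback $f^\cdot\Aa$ along a morphism $f\colon Y\to X$ of smooth
$S$-schemes is the tdo with
\[
F_1f^\cdot\Aa=\Theta_Y\times_{f^*\Theta_X}f^*F_1\Aa
\]
(see \cite[\S2]{BB}, \cite[\S1]{HJ}). For a projection $Z\times_SX\to X$, this is the exterior
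product $\D_Z\boxtimes\Aa$ with the untwisted tdo.

Now let $i\colon Y\to X$ be a closed immersion of smooth $S$-schemes, with ideal $\Ii$ and
normal bundle $\Nn$. Then
\begin{equation}\label{eq:pullback}
F_1i^\cdot\Aa=\ker(i^*F_1\Aa\to\Nn)=\{e\in F_1\Aa:\sigma(e)\Ii\subset\Ii\}/\Ii F_1\Aa .
\end{equation}
Being the kernel of a surjection of vector bundles, this commutes with base change. We write
$\bar e$ for the class of $e$. Since $\det\Nn=\omega_Y\otimes i^*\omega_X^{-1}$, the usual
transfer bimodule is
\[
\Aa_{X\gets Y}=i^{-1}\Aa\otimes_{i^{-1}\OO_X}\det\Nn ,
\]
with the right action of $i^\cdot\Aa$ given by
\begin{equation}\label{eq:transfer}
(a\otimes\nu)\,\bar e=ae\otimes\nu-a\otimes L_{\sigma(e)}\nu .
\end{equation}
The Lie derivative is the contribution of the side changes by $\omega_Y$ and $\omega_X$. The
direct image of a left $i^\cdot\Aa$-module $\Mm$ is defined as
$i_+\Mm=Ri_*(\Aa_{X\gets Y}\otimes^L_{i^\cdot\Aa}\Mm)$.

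\subsection{Equivariant tdos}

Let a smooth affine $S$-group $G$ act on $X$. An equivariant structure on $\Aa$ is an
isomorphism between its pullbacks along the action and the projection $G\times_SX\to X$,
subject to the cocycle condition \cite[4.6]{Ka}. Equivalently, it is an automorphism $\Phi$ of
$\D_G\boxtimes\Aa$ covering $(g,y)\mapsto(g,gy)$ and satisfying $\Phi_{gh}=\Phi_g\Phi_h$. The
subscripts denote pullback along the multiplication and the two projections
$G\times_SG\to G$. An equivariant $\Aa$-module $\Mm$ carries a similar automorphism $\Psi$ of
$\OO_G\boxtimes\Mm$, with $\Psi(bm)=\Phi(b)\Psi(m)$.

The next lemma is well known over $\CC$ (cf.~\cite[1.8]{BB}).

\begin{lemma}\label{lem:alpha}
Let $\Aa$ be a $G$-equivariant tdo.
\begin{enumerate}
\item The group $G$ acts on the filtered algebra $\Aa$, and there is an equivariant Lie
algebra homomorphism $\alpha\colon\lieg\to p_*F_1\Aa$ with $\xi\cdot a=[\alpha(\xi),a]$. In
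particular $\sigma(\alpha(\xi))=v_\xi$.
\item Let $K\subset G$ be a smooth closed subgroup preserving $Y$, and let $\Mm$ be a
$K$-equivariant quasi-coherent $i^\cdot\Aa$-module. Then
$\xi\cdot m=\overline{\alpha(\xi)}\,m$ for $\xi\in\liek$ and $m\in\Mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi$ fixes $\OO_G$, it preserves the centralizer $\OO_G\boxtimes F_1\Aa$ of $\OO_G$ in
$F_1(\D_G\boxtimes\Aa)$. It therefore restricts to $\OO_G\boxtimes\Aa$, and this restriction
is the action of $G$. For a vector field $\eta$ on $G$, the operator
$\beta(\eta)=\eta-\Phi(\eta)$ commutes with $\OO_G$ and is $\OO_G$-linear in $\eta$. So $\beta$
is a $1$-form on $G$ with values in $F_1\Aa$. Let $\alpha$ be its value at the identity.

On vector fields, the cocycle condition reads $\beta_{gh}=\beta_g+g\cdot\beta_h$. Hence
$\beta(g\xi)=g\cdot\alpha(\xi)$ and $\beta(\xi g)=\alpha(\xi)$ for the left and right
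translates of $\xi\in\lieg$. As $g\xi=(\Ad(g)\xi)g$, the map $\alpha$ is equivariant.

For $a\in\Aa$, apply $\Phi$ to $[\eta,1\boxtimes a]=0$. We obtain
$\eta(g\cdot a)=[\beta(\eta),g\cdot a]$, which at $g=1$ is $\xi\cdot a=[\alpha(\xi),a]$. It
follows that $\alpha([\xi,\xi'])=\xi\cdot\alpha(\xi')=[\alpha(\xi),\alpha(\xi')]$. This proves
(1).

The equivariant structure on $i^\cdot\Aa$ is the pullback of $\Phi$ to $K\times_SY$, so it
sends a vector field $\eta$ on $K$ to $\eta-\overline{\beta(\eta)}$. Applying $\Psi$ to
$\eta(1\boxtimes m)=0$ and restricting to the identity gives (2).
\end{proof}

\section{Direct image from an orbit}\label{sec:direct}

We keep $G,K,\Aa,\Mm$ and $i\colon Y\to X$ as in Lemma \ref{lem:alpha}. Throughout this
section we assume that \emph{the vector fields $v_\xi$, $\xi\in\liek$, span $\Theta_Y$}. We
show that $i_+\Mm$ can then be described without reference to $i^\cdot\Aa$.

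\subsection{A presentation}

Consider the left $\Aa$-module
\[
\Ww=\Aa\otimes_{\OO_X}i_*(\det\Nn\otimes_{\OO_Y}\Mm)
\]
with the diagonal action of $K$. It is quasi-coherent over $\OO_X$, since it is locally the
cokernel of a map of free $\Aa$-modules. For $\xi\in\liek$ and $w\in\Ww$, put
\[
\delta(\xi)w=\xi\cdot w-\alpha(\xi)w .
\]
By Lemma \ref{lem:alpha} (1), we have
\begin{equation}\label{eq:delta}
\delta(\xi)(a\otimes n)=a\otimes\xi\cdot n-a\,\alpha(\xi)\otimes n
\qquad(a\in\Aa,\ n\in\det\Nn\otimes\Mm).
\end{equation}
Thus $\delta\colon\liek\otimes_{\OO_S}\Ww\to\Ww$ is $\Aa$-linear. It is $K$-equivariant because
$\alpha$ is.

\begin{proposition}\label{prop:presentation}
The complex $i_+\Mm$ is concentrated in degree zero, and $i_+\Mm=\Coker\delta$.
\end{proposition}

\begin{proof}
Choose \'etale coordinates $t_1,\dots,t_n$ in which $Y$ is given by $t_{r+1}=\dots=t_n=0$
(\ref{app:schemes}). Lift $\partial_j=\partial/\partial t_j$ to $e_j\in F_1\Aa$, and put
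$\nu=\partial_{r+1}\wedge\dots\wedge\partial_n$. Let $e^b$ run through the ordered monomials in
$e_1,\dots,e_r$, and $e^c$ through those in $e_{r+1},\dots,e_n$. Passing to symbols shows that
the $e^ce^b$ are a right $\OO_X$-basis of $\Aa$, and that the $\bar e^{\,b}$ are a right
$\OO_Y$-basis of $i^\cdot\Aa$. By \eqref{eq:transfer},
\begin{equation}\label{eq:basis}
(e^c\otimes\nu)\,\bar e^{\,b}=e^ce^b\otimes\nu .
\end{equation}
So $\Aa_{X\gets Y}$ is locally free over $i^\cdot\Aa$, with basis $e^c\otimes\nu$. As $i_*$ is
exact, we get $i_+\Mm=i_*(\Aa_{X\gets Y}\otimes_{i^\cdot\Aa}\Mm)$.

This is the quotient of $\Ww=i_*(\Aa_{X\gets Y}\otimes_{\OO_Y}\Mm)$ by the relations
$zD\otimes m=z\otimes Dm$ for $D\in i^\cdot\Aa$. It suffices to let $D$ run through ring
generators. By our assumption, $\OO_Y$ and the $\overline{\alpha(\xi)}$ with $\xi\in\liek$
generate $i^\cdot\Aa$. For $D=\overline{\alpha(\xi)}$ and $z=a\otimes\nu$, formula
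\eqref{eq:transfer} and Lemma \ref{lem:alpha} (2) give
\[
z\otimes Dm-zD\otimes m
=a\otimes\nu\otimes\xi\cdot m+a\otimes\xi\cdot\nu\otimes m-a\,\alpha(\xi)\otimes\nu\otimes m .
\]
By \eqref{eq:delta}, this is $\delta(\xi)(a\otimes\nu\otimes m)$.
\end{proof}

\subsection{Globalization and base change}

The diagonal action of $K$ descends to $\Coker\delta$. This is the natural action on $i_+\Mm$,
obtained by transport of structure.

\begin{corollary}\label{cor:basechange}
Suppose that $p$ is quasi-compact and quasi-separated. Then $R^jp_*i_+\Mm$ is a
$(\lieg,K)$-module. For a flat morphism $s\colon S'\to S$, there is an isomorphism of
$(\lieg,K)$-modules over $S'$
\[
s^*R^jp_*i_+\Mm\cong R^jp'_*\Coker\delta',
\]
where $p'$ and $\delta'$ are formed from the base changes of $X,Y,\Aa,\alpha,\Mm$.
\end{corollary}

\begin{proof}
On the $K$-equivariant quasi-coherent sheaf $\Coker\delta$, the Lie algebra $\lieg$ acts
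$\OO_S$-linearly and $K$-equivariantly through $\alpha$. The two actions of $\liek$ agree by
the definition of $\delta$. These structures and identities pass to $R^jp_*$ by flat base
change for quasi-coherent sheaves (\ref{app:schemes}), applied to the flat $S$-schemes $K$,
$K\times_SK$ and $S[\varepsilon]$, where $\varepsilon^2=0$.

The normal bundle, tensor products and cokernels commute with base change. So $\Coker\delta'$
is the pullback of $\Coker\delta$, together with its actions. The isomorphism is now flat base
change along $s$.
\end{proof}

\section{$K$-orbits of stable parabolic subgroups}\label{sec:orbit}

We next check that the sheaf $Y$ of Theorem \ref{thm:main} meets the assumptions of section
\ref{sec:direct}. Here all objects are taken over $\tilde S$, and $\Pp_G$ is the scheme of
parabolic subgroups of $G$.

\subsection{Orbits in the fixed locus}

By \ref{app:fixed}, $K$ is smooth with $\liek=\lieg^\theta$, the group $K^0$ is reductive, and
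$\Pp_G^\theta$ is a smooth closed subscheme of $\Pp_G$.

\begin{proposition}\label{prop:orbit}
The sheaf $Y$ is an open and closed subscheme of $\Pp_G^\theta$, and hence a smooth closed
subscheme of $X$. The group $K$ acts transitively on its geometric fibers, and $\liek$ spans
$\Theta_Y$.
\end{proposition}

\begin{proof}
The assertions are \'etale local on $\tilde S$. We may therefore assume that $\tilde S$ is
affine, that $x$ is the class of $P=P_G(\mu)$ for a cocharacter $\mu$ of $K$, and that $K$ is a
finite union of cosets $k_jK^0$ with $k_j\in K(\tilde S)$. Then $P$ is $\theta$-stable, and $Y$
is the image sheaf of
\[
\varphi\colon K\to\Pp_G^\theta,\qquad k\mapsto kPk^{-1}.
\]
The tangent space of $\Pp_G^\theta$ at a geometric point with Lie algebra $\lieq$ is
$(\lieg/\lieq)^\theta$. Since $2$ is invertible, $\liek=\lieg^\theta$ maps onto it. Hence
$\varphi$ is smooth. Its image is thus open, and this open subscheme represents $Y$ because a
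smooth surjection has sections \'etale locally. The last two assertions follow as well.

Finally, $\varphi|_{K^0}$ factors through the projective scheme $K^0/P_{K^0}(\mu)$
(\ref{app:parabolic}). So $\varphi(K^0)$ is closed, and so is $Y=\bigcup_jk_j\varphi(K^0)$.
\end{proof}

\section{Arithmetic models}\label{sec:models}

It remains to compute the cohomology of $\Coker\delta$ over $\CC$. In sections
\ref{sec:complex}--\ref{sec:derham} we pull everything back along $s$ and keep the same
letters. Let $o\in Y$ be the point $Q$, and put
\[
Q_K=Q\cap K,\qquad L_K=Q\cap Q'\cap K,\qquad Z=K/L_K .
\]
Then $Y=K/Q_K$. Write $\pi\colon Z\to Y$ for the projection.

\subsection{The complex orbit}\label{sec:complex}

\begin{lemma}\label{lem:levi}
\begin{enumerate}
\item The group $L_K$ is reductive, $\dim Y=u$, $\dim Z=2u$, and $L_K$ acts trivially on
$\det(\liek/\liel_K)$.
\item The variety $Z$ is affine, and $\pi$ is Zariski locally a product with the affine space
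$\mathbf A^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=P_G(\mu)$ with $\mu$ a cocharacter of $K$. After conjugation in $Q_K$, we may assume
that $\mu$ takes values in the maximal torus $T_\CC$ of $Q_K$. Since $\theta$ is a Cartan
involution, $T(\RR)$ is compact, so the complex conjugate of $\mu$ is $\mu^{-1}$. Hence
$Q'=P_G(\mu^{-1})$. With $U^\pm=U_K(\mu^{\pm1})$, we get from \ref{app:parabolic} that
\[
L_K=Z_K(\mu),\qquad Q_K=L_K\ltimes U^+,\qquad Q'\cap K=L_K\ltimes U^-,
\]
and that $L_K$ is reductive. The trace form of a faithful representation of the reductive
group $K$ is nondegenerate and $K$-invariant. It makes the Lie algebras of $U^+$ and $U^-$ dual
$L_K$-modules. Their sum is $\liek/\liel_K$, so (1) follows.

The quotient $Z$ is affine because $L_K$ is reductive. The open cell $U^-\times Q_K\subset K$
and its left translates trivialize the $Q_K$-torsor $K\to Y$. So $\pi$ is locally trivial with
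fiber $Q_K/L_K\cong U^+\cong\mathbf A^u$.
\end{proof}

\subsection{Generalized Verma modules}

Let $\mm\subset\OO_X$ be the ideal of $o$. For $\xi\in\lieq$, the vector field $v_\xi$ vanishes
at $o$. Hence $\alpha(\xi)\equiv\lambda(\xi)$ modulo $\mm F_1\Aa$ for a unique scalar
$\lambda(\xi)$. This $Q$-invariant functional $\lambda$ is the character of $\lieq$ attached to
$\Aa$. By Lemma \ref{lem:alpha} (2) and \eqref{eq:pullback}, the differential of the action of
$Q_K$ on $M'$ is the restriction of $\lambda$. So $M'$ is a $(\lieq,Q_K)$-module on which
$\lieq$ acts by $\lambda$. Cohomological induction is defined by
\begin{equation}\label{eq:L}
\Ll_j(M')=\Pi_j(V),\qquad V=U(\lieg)\otimes_{U(\lieq)}M^\#,\qquad
M^\#=\det(\lieg/\lieq)\otimes M',
\end{equation}
where $\Pi_j$ is the $j$th derived Bernstein functor from $(\lieg,L_K)$-modules to
$(\lieg,K)$-modules.

Consider the sheaf
\[
\Vv=i^{-1}\Aa\otimes_{i^{-1}\OO_X}(i^*\omega_X^{-1}\otimes_{\OO_Y}\Mm),
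\]
and let $\OO_Y$ act on it \emph{through the right-hand factor}. Then $\Vv$ is a $K$-equivariant
quasi-coherent $\OO_Y$-module, and $\lieg$ acts on it $\OO_Y$-linearly through $\alpha$. We
have, compatibly with $\lieg$ and $K$,
\begin{equation}\label{eq:WV}
\Ww=i_*(\omega_Y\otimes_{\OO_Y}\Vv).
\end{equation}

\begin{lemma}\label{lem:verma}
The fiber of $\Vv$ at $o$ is isomorphic to $V$, compatibly with $\lieg$ and $Q_K$.
\end{lemma}

\begin{proof}
The fiber is $(\Aa/\Aa\mm)\otimes_\CC M^\#$. Take coordinates $t_j$ centered at $o$ and lifts
$e_j\in F_1\Aa$ of $\partial_j$. For $\xi\in\lieq$, write
\[
\alpha(\xi)=f_0+\sum_{j\geq1}f_je_j=f_0-\sum_{j\geq1}\partial_j(f_j)+\sum_{j\geq1}e_jf_j .
\]
Here $f_0(o)=\lambda(\xi)$, and $f_j=\xi\cdot t_j\in\mm$ for $j\geq1$. The number
$\sum\partial_j(f_j)(o)$ is the trace of $\xi$ on $\mm/\mm^2=(\lieg/\lieq)^\vee$. Therefore
\[
\alpha(\xi)\equiv\lambda(\xi)+\tr(\xi\,|\,\lieg/\lieq)\pmod{\Aa\mm},
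\]
and this is the scalar by which $\xi$ acts on $M^\#$. So $D\otimes m\mapsto\alpha(D)\otimes m$
is a well-defined map from $V$ to the fiber, compatible with $\lieg$ and $Q_K$. It respects the
order filtrations. The associated graded map is induced by the isomorphism from $\lieg/\lieq$
to the tangent space of $X$ at $o$, so it is bijective.
\end{proof}

\subsection{The de Rham resolution}\label{sec:derham}

For an open set $U\subset Y$ with preimage $K_U\subset K$, let $E(U)=\OO(K_U)\otimes V$ be the
space of regular functions $K_U\to V$. For $k_0\in K$, $\xi\in\lieg$, $h\in Q_K$ and
$\eta\in\liek$, put
\begin{align}
(k_0\cdot f)(k)&=f(k_0^{-1}k),&
(\alpha(\xi)f)(k)&=(\Ad(k)^{-1}\xi)\,f(k),\label{eq:left}\\
(h*f)(k)&=h\,f(kh),&
(\nabla_\eta f)(k)&=\tfrac{d}{dt}f(k\exp t\eta)\big|_{t=0}+\eta\,f(k).\label{eq:right}
\end{align}
The operators \eqref{eq:right} make $E(U)$ a $(\liek,Q_K)$-module, and they commute with the
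operators \eqref{eq:left}. For $\nabla_\eta$ and $\alpha(\xi)$, this holds because the
derivative of $\Ad(k)^{-1}\xi$ along $\eta$ is $-[\eta,\Ad(k)^{-1}\xi]$. By Lemma
\ref{lem:verma}, sending a section $v$ to the function $k\mapsto(k^{-1}\cdot v)(o)$ identifies
$\Vv(U)$ with $E(U)^{Q_K}$. Since $\alpha$ is equivariant, the actions of $K$ and $\lieg$ on
$\Vv$ become \eqref{eq:left}.

For $H=Q_K$ or $L_K$, the relative Lie algebra cochains
\[
\Cc_H^\bullet(U)=\Hom_H\bigl(\wedge^\bullet(\liek/\lieh),E(U)\bigr)
\]
for \eqref{eq:right} form a complex of sheaves on $Y$, on which $K$ and $\lieg$ act by
\eqref{eq:left}. These are de Rham complexes. Indeed, in a left invariant frame, the cochains
of $\liek$ with values in $E(U)$ are the $V$-valued forms on $K_U$, with the differential of
the flat connection $\nabla$. The relative cochains are the forms that descend to $K/H$. So
$\nabla$ descends to a flat connection on $\Vv$, and
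\[
\Cc^\bullet_{Q_K}=\Omega_Y^\bullet\otimes\Vv,\qquad
\Cc^\bullet_{L_K}=\pi_*(\Omega_Z^\bullet\otimes\pi^*\Vv).
\]
The inclusion of the first complex in the second is pullback of forms along $\pi$.

\begin{proposition}\label{prop:derham}
\begin{enumerate}
\item The complex $\Cc^\bullet_{Q_K}$ is exact outside its top degree $u$.
\item We have $i_*\mathcal H^u(\Cc^\bullet_{Q_K})=\Coker\delta$.
\item The inclusion $\Cc^\bullet_{Q_K}\subset\Cc^\bullet_{L_K}$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $\Vv_n\subset\Vv$ correspond to the $n$th step of the order filtration of $V$.
Filter the complex by the subcomplexes with terms $\Omega^j_Y\otimes\Vv_{n+j}$. In the
differential, only the term $\eta f(k)$ of \eqref{eq:right} raises the order. Hence the
associated graded complex is the $\OO_Y$-linear complex of homogeneous bundles with fiber
\[
\Hom\bigl(\wedge^\bullet(\liek/\lieq_K),\Sym(\lieg/\lieq)\bigr)\otimes M^\#,
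\]
whose differential is given by multiplication by $\liek/\lieq_K\subset\lieg/\lieq$. The first
factor is the Koszul complex of $u$ linearly independent linear forms in a polynomial ring, so
it is exact in degrees less than $u$. The filtration is exhaustive and bounded below, which
gives (1).

For (2), let $\xi\in\liek$. From $\exp(-t\xi)k=k\exp(-t\Ad(k)^{-1}\xi)$ and formulas
\eqref{eq:left}, \eqref{eq:right}, the covariant derivative of $f\in\Vv$ along $v_\xi$ is
$\xi\cdot f-\alpha(\xi)f$. For a top form $\omega$ on $Y$, Cartan's formula now yields
\[
d(\iota_{v_\xi}\omega\otimes f)
=L_{v_\xi}\omega\otimes f+\omega\otimes(\xi\cdot f-\alpha(\xi)f)
=\delta(\xi)(\omega\otimes f).
\]
Since the $v_\xi$ span $\Theta_Y$, every $(u-1)$-form is locally a sum of contractions
$\iota_{v_\xi}\omega$. So, under \eqref{eq:WV}, the last differential and $\delta$ have the
same image.

Part (3) is local on $Y$. Let $U$ be affine with $\pi^{-1}(U)=U\times\mathbf A^u$, as in Lemma
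\ref{lem:levi}. Since the connection on $\pi^*\Vv$ is pulled back from $U$, we have
\[
\Cc^\bullet_{L_K}(U)=\Cc^\bullet_{Q_K}(U)\otimes_\CC\Omega^\bullet(\mathbf A^u)
\]
as complexes. By the Poincar\'e lemma for polynomial forms,
$\CC\to\Omega^\bullet(\mathbf A^u)$ is a quasi-isomorphism.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:orbit} gives the assertion on $Y$ and allows us to apply Corollary
\ref{cor:basechange}. Thus $R^jp_*i_+\Mm$ is a $(\lieg,K)$-module over $\tilde S$, and its
pullback along $s$ is $H^j(X_\CC,\Coker\delta)$. Working over $\CC$, we have
\begin{align*}
H^j(X,\Coker\delta)
&\cong\mathbb H^{j+u}(Y,\Cc^\bullet_{Q_K})
\cong\mathbb H^{j+u}(Y,\Cc^\bullet_{L_K})\\
&\cong H^{j+u}(\liek,L_K;\OO(K)\otimes V)
\cong\Pi_{u-j}(V)=\Ll_{u-j}(M').
\end{align*}
The first two isomorphisms are Proposition \ref{prop:derham}. The third holds because $Z$ and
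$\pi$ are affine, so that the terms of $\Cc^\bullet_{L_K}$ have no higher cohomology. All three
commute with $\lieg$ and $K(\CC)$, by functoriality of hypercohomology. The fourth is
\eqref{eq:zuckerman}, which applies with $m=2u$ by Lemma \ref{lem:levi} (1).
\end{proof}

For completeness we add projectivity. The argument is Hayashi's.

\begin{corollary}[{\cite[Corollary 1.3]{H1}}]\label{cor:projective}
If $\tilde S=\Spec R$ for a Dedekind domain $R$, and $\Mm$ is locally free of finite rank, then
the model $\Gamma(X,i_+\Mm)$ of $\Ll_u(M')$ is a projective $R$-module.
\end{corollary}

\begin{proof}
Let $\Ff_n\subset i_+\Mm$ be the image of $F_n\Aa\otimes i_*(\det\Nn\otimes\Mm)$. It is a
coherent $\OO_X$-module. By \eqref{eq:basis}, it is locally the direct sum of the copies
$e^c\otimes\nu\otimes\Mm$ of $\Mm$ with $e^c$ of degree at most $n$. So $\Ff_n/\Ff_{n-1}$ has
no $R$-torsion. As $X$ is projective, $\Gamma(X,\Ff_n)/\Gamma(X,\Ff_{n-1})$ is finitely
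generated and torsion-free, hence projective. The union $\Gamma(X,i_+\Mm)$ of the
$\Gamma(X,\Ff_n)$ is then isomorphic to the direct sum of these quotients.
\end{proof}

\appendix
\section{Standard facts}\label{sec:appendix}

We collect the results quoted above. None of them involves $\D$-modules.

\subsection{Schemes}\label{app:schemes}

A morphism of smooth $S$-schemes is smooth if it is surjective on relative tangent spaces at
all geometric points. A smooth surjection has sections \'etale locally. A closed immersion of
smooth $S$-schemes is locally cut out by part of a system of \'etale coordinates. See
\cite[17.11.1, 17.16.3, 17.12.2]{EGA}. For a quasi-compact and quasi-separated morphism, the
higher direct images of a quasi-coherent sheaf are quasi-coherent and commute with flat base
change \cite[Tags 01XJ, 02KH]{St}.

\subsection{Fixed points}\label{app:fixed}

Let $2$ be invertible on $S$, and let $\theta$ be an involution of a smooth separated
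$S$-scheme $W$. Then $W^\theta$ is a smooth closed subscheme, whose tangent spaces are the
$\theta$-invariants in those of $W$ \cite[\S3]{Ed}, \cite[A.8.10]{CGP}. For an involution of a
reductive group scheme $G$, the unit component of $G^\theta$ is a reductive group scheme
\cite[A.8.12]{CGP}, \cite[3.1.3]{Co}.

\subsection{Parabolic subgroups}\label{app:parabolic}

For a reductive group scheme $G$, the scheme $\Pp_G$ is smooth and projective, and the
subgroups of a given type form an open and closed subscheme. A parabolic subgroup $Q$ is its own
normalizer, and the subscheme of its type is $G/Q$ \cite[Exp.~XXVI, \S\S1, 3]{SGA}.

Let $\mu$ be a cocharacter of a smooth affine group scheme $H$, with centralizer $Z_H(\mu)$.
The points $h$ for which $\lim_{t\to0}\mu(t)h\mu(t)^{-1}$ exists, respectively equals $1$, form
smooth closed subgroups $P_H(\mu)$ and $U_H(\mu)$. The latter has connected unipotent fibers,
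and its Lie algebra is the sum of the positive weight spaces of $\mu$. We have
$P_H(\mu)=Z_H(\mu)\ltimes U_H(\mu)$ and $P_H(\mu)\cap P_H(\mu^{-1})=Z_H(\mu)$, and
multiplication $U_H(\mu^{-1})\times P_H(\mu)\to H$ is an open immersion. If $H$ is a reductive
group scheme, then so is $Z_H(\mu)$, and $P_H(\mu)$ is parabolic. See \cite[2.1.8]{CGP} and
\cite[\S\S4.1, 5.2]{Co}.

\subsection{The Bernstein functor}

Let $K$ be a reductive subgroup of a complex algebraic group with Lie algebra $\lieg$, and let
$L\subset K$ be a reductive subgroup. Both may be disconnected. Put $m=\dim\liek/\liel$, and
assume that $L$ acts trivially on $\det(\liek/\liel)$. Write $\Pi_n$ and $\Gamma^n$ for the
derived Bernstein and Zuckerman functors. For every $(\lieg,L)$-module $V$ and every $n$, there
are isomorphisms of $(\lieg,K)$-modules
\begin{equation}\label{eq:zuckerman}
H^n(\liek,L;\OO(K)\otimes V)\cong\Gamma^n(V)\cong\Pi_{m-n}(V).
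\end{equation}
On the left, cohomology is taken for the action \eqref{eq:right}, and $(\lieg,K)$ acts by
\eqref{eq:left}. The first isomorphism is the Duflo--Vergne formula \cite{DV}; see
\cite[\S1]{MP}. The second is Zuckerman duality \cite[Theorem 3.5, Corollary 3.7]{KV}.

\end{document}
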